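# Bounded clique-width is the dividing line for interval temporal logic over restricted classes of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Shoham's interval temporal logic HS is undecidable, but it becomes decidable under the homogeneity assumption. In this paper, we determine which other restrictions on finite models have the same effect. We fix a class $\mathcal C$ of finite interval structures, and let formulas use homogeneous letters besides the letters constrained by $\mathcal C$. We first show that, if $\mathcal C$ is definable in monadic second-order logic (MSO) and has bounded clique-width, then satisfiability for HS over $\mathcal C$ belongs to 2EXPTIME. Then, we prove a converse for classes of bounded variability, where the labelling of an interval changes boundedly often as the interval grows: HS is undecidable over *every* such class of unbounded clique-width. Finally, we remove the variability assumption for first-order logic with unary predicates, which turns out to be undecidable over every class of finite ordered binary structures of unbounded clique-width. In the presence of a linear order, this strengthens the theorems of Seese and of Courcelle and Oum from MSO to first-order logic.

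## 1. Introduction

Interval temporal logics evaluate formulas on periods of time instead of instants. The best known of them is HS [HS91], which has a modality for each of Allen's relations. Its satisfiability problem is undecidable even over finite linear orders. As Bozzelli, Montanari, Peron, and Sala recall in [BMPS24], there are two main ways to recover decidability.

- *Use fewer modalities.* Over finite linear orders, the decidable fragments of HS have been completely classified [BDMSS14].
- *Admit fewer models.* The standard example is *homogeneity*: a letter holds on an interval exactly when it holds at all of its points. Under this assumption, full HS is decidable [MMMPP16], and its fragments BDA [BMPS24] and BE [DMPS23] are EXPSPACE-complete. Labellings given by regular expressions have also been studied [LM16].

For the second route, there are examples but no classification. Homogeneity is a severe assumption: no homogeneous letter marks exactly the intervals that run from a call to its return, or from the sending of a message to its receipt. One would like to know which such features can be added, and what it is about homogeneity that gives decidability.

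In this paper, we show that the answer is clique-width. Over an MSO-definable class of bounded variability, HS is either in 2EXPTIME or undecidable, according to whether the clique-width of the class is bounded. Bounded variability covers homogeneous and hereditary letters, bounds on duration, and letters that match pairs of events. For first-order logic (FO) with unary predicates, the same line separates decidability from undecidability with no assumption on variability. The undecidability results hold for arbitrary classes, definable or not. As an application, we classify all MSO-definable assumptions on a single letter that are preserved by deleting points.

The closest earlier results concern MSO. Seese [See91] proved that MSO with edge-set quantification is undecidable over every class of graphs of unbounded tree-width. Courcelle and Oum [CO07] proved the analogue for clique-width and MSO with a parity predicate. Since parity is definable from a linear order, their theorem gives undecidability of MSO over ordered graphs of unbounded clique-width. Both proofs use set quantifiers to define a grid and to check that it is one. A formula of FO cannot follow long paths in this way, and HS cannot even compose two relations. On the positive side, Madhusudan and Parlato [MP11] explained many decidability results for automata with stacks and queues by bounded tree-width.

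Our lower bounds do not build a grid. We show that an ordered graph of large tree-width contains a family of synchronized intervals that can carry many tokens over a long time. Tokens encode counters, and the order lets HS check that no token survives a zero test. For arbitrary classes, we extract a sparse, first-order definable graph from the pivots of submatrices of bounded rank. This step uses the theory of twin-width, and yields a second consequence: every class of ordered binary structures of unbounded clique-width FO-transduces a subdivision of every wall. This is the ordered case of a statement conjectured by Gajarský, Pilipczuk, and Toruńczyk [GPT22].

The paper is organized as follows. Section 2 defines the problems and states the main theorem. Section 3 introduces a two-dimensional notation for HS, and Section 4 proves the upper bound. Section 5 establishes the spatial properties of ordered graphs of large tree-width, which Section 6 uses to encode counter machines. Sections 7 and 8 derive the undecidability results for HS and FO, respectively. Section 9 concludes the paper.

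## 2. The logic HS over a class of interval structures

Let $\Sigma$ be a finite set of *interval letters* and $\mathrm{Prop}$ a countable set of *homogeneous letters*. A *structure* is a pair $M=(N,V)$, where $V$ maps each interval $[x,y]$, with $0\le x\le y\le N$, to a subset of $\Sigma$. A *labelling* of $M$ assigns a subset of $\mathrm{Prop}$ to each point. A letter $p\in\Sigma$ holds on $[x,y]$ if $p\in V[x,y]$, and a letter $P\in\mathrm{Prop}$ holds on $[x,y]$ if it labels all its points.

HS formulas are built from letters by Boolean connectives and six modalities. From $[x,y]$, these lead to the following intervals:

| Modality | Target | Modality | Target |
|---|---|---|---|
| $\langle B\rangle$ | $[x,z]$ with $x\le z<y$ | $\langle \bar B\rangle$ | $[x,z]$ with $z>y$ |
| $\langle E\rangle$ | $[z,y]$ with $x<z\le y$ | $\langle \bar E\rangle$ | $[z,y]$ with $z<x$ |
| $\langle A\rangle$ | $[y,z]$ with $z\ge y$ | $\langle \bar A\rangle$ | $[z,x]$ with $z\le x$ |

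The constant $\pi=[B]\bot$ holds on point-intervals. The other modalities of HS are definable at linear cost, e.g., $\langle D\rangle=\langle B\rangle\langle E\rangle$.

We write $p(x,y)$ if $p$ holds on the interval with endpoints $x$ and $y$, in either order. Thus $M$ is a linear order with binary relations. Conversely, every finite ordered binary structure can be presented in this way, using two letters for each relation.

Let $\mathcal C$ be a class of structures. The problem $\mathrm{Sat}_{\mathsf{HS}}(\mathcal C)$ asks whether a given HS formula holds on some interval of some labelled member of $\mathcal C$. The problem $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$ asks the same for FO sentences over $<$, the binary relations in $\Sigma$, and the unary predicates in $\mathrm{Prop}$.

**Definition 2.1 (Width).** Let $X$ be a set of points of $M$. The *profile* of $x\in X$ records, for each $y\notin X$, whether $x<y$ and which relations $p(x,y)$ hold. A *decomposition* of $M$ is a rooted binary tree whose leaves are the points. We identify a node with the set of leaves below it. The *width* of $M$ is the least $k$ such that, in some decomposition, every node has at most $k$ profiles.

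This is the module-width [Rao08] of $M$, with the order counted among its relations. It is bounded on a class exactly when clique-width is. A set with at most $k$ profiles has at most $k$ maximal intervals, since points of different maximal intervals have different profiles.

**Definition 2.2 (Variability).** A structure has *variability* at most $k$ if its points can be coloured with $k$ colours so that, for each point $x$ and each colour $c$, the value $V[x,y]$ changes at most $k$ times as $y$ runs through the points of colour $c$ to the right of $x$.

With one colour, this is the property that [BMPS24] establishes for the columns of homogeneous compass structures.

**Example 2.3.** For $\Sigma=\emptyset$, we obtain HS under homogeneity, and the width is $1$. A letter that holds on the intervals of a matching has variability at most $2$. A *downward hereditary* letter, one that passes from an interval to its sub-intervals, has variability $1$. We return to these letters in Section 7.

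**Theorem 2.4.** *Let $\mathcal C$ be a class of structures.*

1. *If $\mathcal C$ is MSO-definable and has bounded width, then $\mathrm{Sat}_{\mathsf{HS}}(\mathcal C)$ belongs to 2EXPTIME and $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$ is decidable.*
2. *If $\mathcal C$ has unbounded width and bounded variability, then $\mathrm{Sat}_{\mathsf{HS}}(\mathcal C)$ is undecidable.*
3. *If $\mathcal C$ has unbounded width, then $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$ is undecidable.*

Item 1 needs some definability assumption, since the lengths of the structures alone could encode an undecidable set.

## 3. Compass formulas

Following Venema [Ven90], we view intervals as points of a plane. *Compass formulas* denote binary relations on points. They are built from the atoms $x=y$, $x<y$, $P(x)$, and $p(x,y)$ by Boolean connectives, converse, and four diamonds. For $\lhd\in\{<,\le,>,\ge\}$, the formula $\Diamond_\lhd\alpha$ holds at $(x,y)$ if $\alpha$ holds at $(x,y')$ for some $y'\lhd y$.

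By converse, we can also test $P(y)$ and move the first argument. Hence we can say that $\alpha$ holds at some pair, or at all pairs. Boolean combinations of such statements are called *compass sentences*.

**Lemma 3.1.**

(a) *Every HS formula has a compass translation of linear size that agrees with it on all pairs $x\le y$.*

(b) *From a compass formula $\alpha$, one can compute HS formulas $\alpha^+$ and $\alpha^-$ that hold on $[x,y]$ if and only if $\alpha(x,y)$ and $\alpha(y,x)$ hold, respectively.*

*Proof.* (a) Translate $P$ as $\neg\Diamond_\le(x\le y\wedge\neg P(y))$. If $\alpha$ translates $\varphi$, translate $\langle B\rangle\varphi$ as $\Diamond_<(x\le y\wedge\alpha)$ and $\langle\bar B\rangle\varphi$ as $\Diamond_>\alpha$. For $\langle A\rangle\varphi$, move the first argument weakly to the right and test $x=y\wedge\Diamond_\ge\alpha$. The other three modalities are symmetric.

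(b) The pairs $(\alpha^+,\alpha^-)$ for the four atoms are $(\pi,\pi)$, $(\neg\pi,\bot)$, $(\langle\bar A\rangle(\pi\wedge P),\langle A\rangle(\pi\wedge P))$, and $(p,p)$. Converse swaps the two components, and Boolean connectives act on each. For the strict diamonds, put

$$
\begin{aligned}
(\Diamond_<\alpha)^+&=\langle B\rangle\alpha^+\vee\langle\bar A\rangle(\neg\pi\wedge\alpha^-), & (\Diamond_<\alpha)^-&=\langle\bar E\rangle\alpha^-,\\
(\Diamond_>\alpha)^-&=\langle E\rangle\alpha^-\vee\langle A\rangle(\neg\pi\wedge\alpha^+), & (\Diamond_>\alpha)^+&=\langle\bar B\rangle\alpha^+.
\end{aligned}
$$

The weak diamonds are definable from the strict ones. ∎

## 4. Over classes of bounded width, the satisfiability problem for HS belongs to 2EXPTIME

We first show that adding the truth values of a formula to a structure increases its width only exponentially. Bounds on the information that crosses a point also underlie [BMPS24, DMPS23].

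**Lemma 4.1.** *Let $X$ have at most $k$ profiles and let $\alpha$ be a compass formula. As $x$ ranges over $X$, each of the sets $\{y\notin X:\alpha(x,y)\}$ and $\{y\notin X:\alpha(y,x)\}$ takes at most $(k+1)^{|\alpha|}$ values.*

*Proof.* Call these sets the *row* and the *column* of $x$, and let $r(\alpha)$ be the larger of the two counts. For atoms, $r\le k+1$. Negation and converse preserve $r$, and $r(\alpha\vee\beta)\le r(\alpha)r(\beta)$. We show that $r(\Diamond_<\alpha)\le(k+1)r(\alpha)$. The other diamonds are treated in the same way.

The row of $x$ for $\Diamond_<\alpha$ is determined by its row for $\alpha$ and by the first maximal interval of $X$, if any, that contains some $y$ with $\alpha(x,y)$. This gives at most $(k+1)r(\alpha)$ rows.

The column of $x$ for $\Diamond_<\alpha$ is the union of the sets $\{y\notin X:\alpha(y,x')\}$ over all $x'<x$. It grows with $x$. Between two successive points of $X$, it can grow only when we cross one of the fewer than $k$ gaps of $X$, or pass an $\alpha$-column not seen before. This gives at most $r(\alpha)+k$ columns. ∎

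*Proof of Theorem 2.4(1).* We use a standard variant of clique-width expressions. A *term* with $W$ indices and colour set $\Gamma$ is a binary tree. Each leaf carries an index in $[W]$ and a colour. Each inner node carries a map $[W]^2\to\Gamma^2$ and two maps $[W]\to[W]$, one for each child. The latter maps pass the index of each leaf upwards.

The *value* of a term is a colouring $\gamma$ of ordered pairs of leaves. A leaf $x$ specifies $\gamma(x,x)$. An inner node specifies $\gamma(x,y)$ and $\gamma(y,x)$, for $x$ below its left child and $y$ below its right child, from their indices at these children.

Suppose that a colouring $\gamma$ has a decomposition in which, at each node $X$, the points $x\in X$ give at most $W$ vectors $(\gamma(x,y),\gamma(y,x))_{y\notin X}$. Numbering these vectors shows that $\gamma$ is the value of a term on the same tree.

Let $\mathcal C$ have width at most $k$. The *base colouring* of $M$ records which of $x=y$, $x<y$, $y=x+1$, and $p(x,y)$ hold. On the diagonal, it also records whether $x$ is the first or the last point. It needs at most $3k$ indices, because only the ends of the maximal intervals of $X$ have neighbours outside $X$.

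The value of a term is MSO-interpretable in the term. Hence the terms with $3k$ indices whose value is the base colouring of a member of $\mathcal C$ form a fixed regular tree language (see [CE12]). Adding an input sentence to the definition of $\mathcal C$, with its unary predicates quantified existentially, decides $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$.

Now let $\theta$ be the conjunction of $x\le y$ with the translation of an HS formula, and let $n=|\theta|$. The *type colouring* gives each pair the set of subformulas of $\theta$ that hold at it. By Lemma 4.1, it is the value of a term on the same tree with $(k+1)^{2n^2}$ indices.

A guessed colouring $\gamma$ is the type colouring for some labelling if and only if the following conditions hold:

- the binary atoms agree with the base colouring;
- $P(x)$ belongs to $\gamma(x,y)$ exactly when it belongs to $\gamma(x,x)$;
- Boolean connectives and converse are respected;
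- the diamonds obey their recurrences. For instance, $\Diamond_<\alpha\notin\gamma(x,0)$, and $\Diamond_<\alpha\in\gamma(x,y+1)$ exactly when $\alpha$ or $\Diamond_<\alpha$ belongs to $\gamma(x,y)$.

Each instance of these conditions involves at most three points.

Consider trees that carry both terms. Describe a triple of leaves, not necessarily distinct, by their current indices and the colours of all their pairs, in both terms. There are $2^{O(n^2)}$ descriptions. A bottom-up automaton can maintain the set of descriptions realized below each node. At the root, it checks that no triple violates the conditions and that some pair has $\theta$ in its colour.

The automaton and its alphabet have size $2^{2^{O(n^2)}}$. We intersect it with the fixed automaton for $\mathcal C$ and test emptiness in polynomial time. ∎

For infinite $\mathcal C$, the problem is EXPSPACE-hard. Indeed, this holds for BE under homogeneity [BMMPS19], and a BE formula only sees the inside of the current interval.

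## 5. Spatial properties of ordered graphs of large tree-width

In this section and the next one, $\mathcal G$ is a class of graphs of unbounded tree-width, each with a vertex set of the form $\{0,\dots,N\}$.

A set $S$ of vertices is *well-linked* if any two disjoint subsets $A,B\subseteq S$ of equal size are joined by $|A|$ vertex-disjoint paths. For every $s$, all graphs of sufficiently large tree-width contain a well-linked set of size $s$ [DJGT99].

### 5.1. Frames

**Definition 5.1.** An *$(m,q)$-frame of weight $w$* in a graph $G$ consists of pairwise disjoint intervals $L_1,\dots,L_m$, called *layers*. Each layer is cut into $q$ non-empty intervals, called *cells*. These are numbered $1,\dots,q$ from left to right or from right to left, which fixes the *direction* of the layer. *Round* $j$ is the union of the cells numbered $j$. We require that:

1. each $L_i$ with $i>1$ has a *parent* among $L_1,\dots,L_{i-1}$, and within every round some edge joins $L_i$ to its parent;
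2. some well-linked set has at least $w$ points in each cell of $L_1$.

Frames are akin to the long paths of [JOP21], and we grow them layer by layer in the spirit of [DMT24].

We may *restrict* a frame to a range of consecutive rounds, or *merge* blocks of consecutive rounds. Both operations give a frame of the same weight.

Call $m$ *feasible* if, for all $q$ and $w$, some graph in $\mathcal G$ has an $(m,q)$-frame of weight $w$. The existence of large well-linked sets shows that $1$ is feasible.

**Lemma 5.2.** *Let $K=m(m+1)q_0^2$. Suppose that $G$ has a frame with $m$ layers and weight $w$, a range $R$ of rounds, and $K$ pairwise disjoint edges $x_ly_l$. Suppose that the $x_l$ lie in distinct rounds of $R$, and that no $y_l$ lies in a round of $R$. Then $G$ has an $(m+1,q_0)$-frame of weight $w$.*

*Proof.* Restrict the frame to $R$. Its complement has at most $m+1$ maximal intervals. So, for $q_0^2$ of the edges, the points $x_l$ lie in one layer $L$ and the points $y_l$ lie in one interval $J$ of the complement.

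List these edges by the round of $x_l$. By the Erdős–Szekeres theorem, we can keep $q_0$ of them along which $y_l$ is monotone. Merge rounds so that each contains exactly one retained $x_l$, and cut $J$ into cells so that each contains exactly one retained $y_l$. Then $J$ is a new layer with parent $L$. ∎

### 5.2. Tracks

A *track* is a path of $G$ inside the frame that starts in the first round, ends in the last one, and has consecutive vertices in equal or adjacent rounds.

Let $j<j'$. Cut a track at its first visit to round $j'$, and at the last visit to round $j$ before that. The resulting subpath goes from round $j$ to round $j'$ within rounds $j,\dots,j'$. Therefore, restriction to a range of at least two rounds preserves the existence of $n$ disjoint tracks. So does merging.

The next lemma says that, when layers can no longer be added, there are many tracks.

**Lemma 5.3.** *Suppose that $m$ is feasible and $m+1$ is not. For all $q\ge2$ and $n$, some $G\in\mathcal G$ has an $(m,q)$-frame with $n$ vertex-disjoint tracks. Moreover, we may require that any two layers are either joined by no edge or joined by an edge within every round.*

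*Proof.* Fix $q_0$ and $w_0$ such that no graph in $\mathcal G$ has an $(m+1,q_0)$-frame of weight $w_0$. Let $K$ be as in Lemma 5.2 and let $b=2q-1$. Take an $(m,b^{2K})$-frame of weight $w\ge\max(w_0,2n+4K)$.

We try to choose edges $x_ly_l$ and nested ranges $R_0\supseteq R_1\supseteq\dots\supseteq R_{2K}$, where $R_0$ consists of all rounds. At step $l$, split $R_{l-1}$ into $b$ blocks of equal length. Look for an edge $x_ly_l$, disjoint from the earlier edges, such that $x_l$ lies in a block $s$ with $1<s<b$, and $y_l$ lies in none of the blocks $s-1,s,s+1$.

- If $y_l$ lies in an earlier round than $x_l$, call the edge *backward* and let $R_l$ be block $s-1$.
- Otherwise, $y_l$ lies in a later round or outside the frame. Call the edge *forward* and let $R_l$ be block $s+1$.

Suppose that all $2K$ steps succeed. The points $x_l$ lie in distinct rounds, because $x_l$ is outside $R_l$ and all the later ones are inside it. Suppose that $K$ edges are forward. For these, $x_l$ lies in a round before $R_{2K}$, while $y_l$ lies in a round after $R_{2K}$ or outside the frame. Lemma 5.2, applied to the rounds before $R_{2K}$, contradicts the choice of $q_0$ and $w_0$. If $K$ edges are backward, we use the rounds after $R_{2K}$ instead.

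Hence some step $l$ fails. Restrict the frame to $R_{l-1}$ and merge each block into one round. Let $Z$ be the set of endpoints of the edges chosen so far, so that $|Z|<4K$. In $G-Z$, an edge with one endpoint in a round $s$, with $1<s<b$, has its other endpoint in round $s-1$, $s$, or $s+1$.

By well-linkedness, there are $w$ disjoint paths from round $q$ to round $1$. At least $2n$ of them avoid $Z$. Follow each of these until it first reaches round $1$ or round $b$. Up to that point, it stays in the frame and changes round by at most one at each step. At least $n$ paths reach the same end. Their parts after the last visit to round $q$, reversed if necessary, are tracks of the restriction to rounds $1,\dots,q$ or to rounds $q,\dots,b$.

For the last claim, start with $q^{2^{m^2}}$ rounds and treat the pairs of layers in turn. Given $t^2$ rounds, split them into $t$ blocks of length $t$. If some block contains no edge between the two layers, restrict to it. Otherwise, merge each block. Either outcome is preserved by later restrictions and merges. At the end, restrict to $q$ rounds. ∎

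## 6. Encoding counter machines in frames

A *$G$-injection* is a partial injective map on the vertices of $G$ that sends each vertex of its domain to a neighbour. In this section, compass formulas use homogeneous letters and fresh binary symbols.

**Theorem 6.1.** *For the class $\mathcal G$, there is an algorithm that maps each two-counter machine to a compass sentence $\Phi$ with the following properties.*

(a) *If $\Phi$ holds on a finite linear order, under any interpretation of its symbols, then the machine halts.*

(b) *If the machine halts, then $\Phi$ holds on the vertices of some $G\in\mathcal G$, with every binary symbol interpreted by a $G$-injection.*

The rest of the section proves the theorem.

### 6.1. Programs

A *program* is a finite directed graph with an initial and a final node. Its edges, called *instructions*, are labelled $\mathrm{inc}_c$, $\mathrm{dec}_c$, or $\mathrm{zero}_c$, with $c\in\{1,2,3\}$. A *run* is a path from the initial to the final node on which every $\mathrm{zero}_c$ is preceded by equally many $\mathrm{inc}_c$ and $\mathrm{dec}_c$. Thus counters may become negative. A run is *proper* if, for each $c$, the occurrences of $\mathrm{inc}_c$ can be paired bijectively with later occurrences of $\mathrm{dec}_c$, with no $\mathrm{zero}_c$ inside a pair.

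Given a two-counter machine, replace each conditional instruction by a choice between $\mathrm{zero}_c$ and

$$\mathrm{dec}_c\ (\mathrm{dec}_c\,\mathrm{inc}_3)^*\ \mathrm{zero}_c\ (\mathrm{dec}_3\,\mathrm{inc}_c)^*\ \mathrm{zero}_3 .$$

This sequence can be completed exactly when counter $c$ is positive, and its net effect is one decrement. At the halting state, add loops that empty the counters, followed by zero tests.

If the resulting program has a run, the machine halts. If the machine halts, the program has a run on which the counters stay non-negative and end at zero. Pairing the $i$-th $\mathrm{inc}_c$ with the $i$-th $\mathrm{dec}_c$ shows that this run is proper.

### 6.2. The clock

With auxiliary homogeneous letters, compass formulas can express the following.

- **(E1)** Any regular condition on the word of labels. We guess a run of an automaton and check it on the successor relation $x<y\wedge\neg\Diamond_<(x<y)$.
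- **(E2)** That a binary symbol $R$ is a partial injection, by forbidding $R\wedge\Diamond_<R$ for $R$ and its converse. We can also mark its domain and image, and constrain the labels at the two ends of its pairs.
- **(E3)** For a partial function $R$, that $y$ lies on a given side of $R(x)$ with a given number of $P$-points in between. Indeed, $\Diamond_<R$ says $y>R(x)$. If $\alpha$ adds that at least $i$ such points lie in between, then $\Diamond_<(P(y)\wedge\alpha)$ says the same for $i+1$.

By (E1), the sentence $\Phi$ requires the labels to mark disjoint intervals, again called *layers*, one of which is the *root*. Each layer has a direction and is cut into cells. Each cell carries an instruction and a status, which is *idle*, *relay*, or *active*. Every point displays these data, the ends of cells and layers are marked, and so are the points of first and last cells.

The *time* of a cell, and of its points, is its position along the direction of its layer. The instructions of the root must form a path from the initial to the final node.

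A *link* is a partial injection $g$ between points of layers such that:

- **(L1)** each layer contains either no point of the domain of $g$, or exactly one in each cell;
- **(L2)** $x$ and $g(x)$ carry the same instruction, and $x$ lies in a first (last) cell exactly when $g(x)$ does;
- **(L3)** if $x,x'$ are in the domain and the cell of $x'$ follows that of $x$ in one layer, then the cell of $g(x')$ follows that of $g(x)$ in one layer.

Conditions (L1) and (L2) are expressible by (E1) and (E2). For (L3), consider two relations on pairs $(x',z)$:

- $x'$ is in the domain of $g$ and lies in the cell following that of $g^{-1}(z)$;
- $z$ lies in the cell preceding that of $g(x')$.

Both are definable by (E3), counting ends of cells and layers and reading directions from the labels. Condition (L3) says that the first relation is contained in the second.

It follows that a link maps each layer on which it is defined into a single layer with the same sequence of instructions, and that it preserves time.

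The sentence $\Phi$ requires a link $g$ defined on exactly the layers other than the root. Call a layer *rooted* if iterating $g$ leads from it to the root. The rooted layers form a finite tree.

Next, $\Phi$ requires that no cell of the root is idle. It also requires that every relay cell contains exactly one point $g(x)$ with $x$ in a non-idle cell, and that the other cells contain no such point. At each time, the non-idle cells of rooted layers then form a single branch from the root, and exactly one of them is active.

Finally, every active cell with instruction $\mathrm{inc}_c$ contains exactly one point marked as a *$c$-source*. Every active cell with instruction $\mathrm{dec}_c$ contains exactly one *$c$-sink*. There are no other sources or sinks.

Therefore, the root spells a run, and (a) holds, as soon as we enforce the following condition:

> **(∗)** If the instruction at time $j$ is $\mathrm{zero}_c$, then the rooted layers contain equally many $c$-sources and $c$-sinks of time less than $j$.

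For (b), we start from a proper run of length $T$ and an $(m,mT)$-frame, and merge blocks of $m$ rounds. In each block, we take the edge from $L_i$ to its parent from the $i$-th round of the block. These edges are pairwise disjoint, so they form a $G$-injection $g$. We make $L_1$ the root and write the $j$-th instruction of the run in all cells of round $j$. Then $g$ is a link.

In each round, we are free to choose the active cell. Its proper ancestors are relays and the other cells are idle. At zero tests, we choose the cell of the root. It remains to enforce (∗) and to place the sources and sinks.

### 6.3. The counters

**Case 1: every $m$ is feasible.** We add a regular condition. Along each layer, the $c$-sources and $c$-sinks alternate, starting with a source, and each $\mathrm{zero}_c$ cell is preceded by equally many of both. Summing over the rooted layers gives (∗).

For (b), take $m=T$ and give each pair of the proper run its own layer. If the pair consists of $\mathrm{inc}_c$ at time $j$ and $\mathrm{dec}_c$ at time $j'$, put a $c$-source in cell $j$ and a $c$-sink in cell $j'$ of that layer. Make these two cells active. No $\mathrm{zero}_c$ lies between them, so all conditions hold.

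**Case 2: some $m$ is feasible and $m+1$ is not.** Now $m$ is a constant. We require exactly $m$ layers $L_1,\dots,L_m$, identified by labels, with root $L_1$. We require $g$ to map each other layer to one of smaller index, so all layers are rooted.

For $i\ne i'$, we add a possibly empty link $g_{ii'}$ from $L_i$ to $L_{i'}$. We write $g_{ii}$ for the identity on $L_i$. For each counter $c$, we add a partial injection $t_c$ between points of layers, subject to three conditions.

- **(T1)** The $c$-sources are the points of $\operatorname{dom}t_c\setminus\operatorname{im}t_c$, and the $c$-sinks are those of $\operatorname{im}t_c\setminus\operatorname{dom}t_c$.
- **(T2)** No point of $\operatorname{dom}t_c\cup\operatorname{im}t_c$ lies in a $\mathrm{zero}_c$ cell.
- **(T3)** Suppose that $t_c$ joins $x\in L_i$ and $y\in L_{i'}$, in either direction. Then $g_{ii'}$ is non-empty. Moreover, there is no $u\in\operatorname{dom}g_{ii'}$ in a $\mathrm{zero}_c$ cell such that $x$ precedes $u$ along $L_i$ and $g_{ii'}(u)$ precedes $y$ along $L_{i'}$.

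Condition (T3) is expressible. The forbidden pairs $(x,y)$ are obtained from the pairs of $g_{ii'}$ in $\mathrm{zero}_c$ cells by one move of each argument.

To prove (∗), let the instruction at time $j$ be $\mathrm{zero}_c$, and let $Y$ be the set of points of time less than $j$. By (T2), $t_c$ joins no point of $Y$ to a point of time $j$. By (T3), with $u$ of time $j$, it joins no point of $Y$ to a point of greater time. Hence $t_c$ restricts to a bijection from $Y\cap\operatorname{dom}t_c$ to $Y\cap\operatorname{im}t_c$. By (T1), $Y$ contains equally many $c$-sources and $c$-sinks.

For (b), take the frame from Lemma 5.3, with $T$ disjoint tracks, and merge it as in Section 6.2. If two distinct layers are joined by an edge, define their links by choosing one such edge in each round. Otherwise, leave their links empty.

Give each pair of the proper run its own track. For a pair with counter $c$ and times $j<j'$, take a subpath from round $j$ to round $j'$ that stays within these rounds, and add its directed edges to $t_c$. Mark its first vertex as a source and its last vertex as a sink, and make their cells active.

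The tracks are disjoint, so $t_c$ is a $G$-injection satisfying (T1). No $\mathrm{zero}_c$ occurs at a time in $[j,j']$, which gives (T2) and (T3).

The applicable case, and the constant $m$, depend only on $\mathcal G$. This completes the proof of Theorem 6.1. ∎

## 7. Undecidability of HS over classes of unbounded width

Suppose that each $M\in\mathcal C$ comes with a graph $G_M$ on its points. We need two properties of such a family.

**Definition 7.1.** A formula $\eta(x,y)$ *selects* from the graphs $G_M$ if every $G_M$-injection is defined by $\eta$ under some labelling of $M$.

The graphs are *skeletons* if they contain all edges $\{z,z+1\}$ and there is a constant $h$ with the following property. Whenever no edge joins two intervals $I<J$, the matrix $(V[x,y])_{x\in I,y\in J}$ has at most $h$ distinct rows and at most $h$ distinct columns.

**Lemma 7.2.** *Suppose that the graphs $G_M$ have unbounded tree-width. If a compass formula selects from them, then $\mathrm{Sat}_{\mathsf{HS}}(\mathcal C)$ is undecidable. If an FO formula selects from them, then $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$ is undecidable.*

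*Proof.* Apply Theorem 6.1 to these graphs. Replace each binary symbol of $\Phi$ by a copy of $\eta$ with fresh homogeneous letters. By (a) and (b), the result is satisfiable over $\mathcal C$ exactly when the machine halts. In the compass case, apply Lemma 3.1(b). ∎

**Lemma 7.3.** *If $\mathcal C$ has skeletons of bounded tree-width, then it has bounded width.*

*Proof.* Take a tree decomposition of $G_M$ with bags of size at most $b$. By duplicating bags, make it rooted and binary, and assign each point to its own leaf, whose bag contains it. Deleting unused branches and suppressing nodes with one child gives a decomposition of $M$.

Let $X$ be a node and $Z$ its bag. Every edge leaving $X$ meets $Z$. The points outside $Z$ form at most $b+1$ maximal intervals. Because of the successor edges, each of them lies inside $X$ or is disjoint from $X$, and no edge joins intervals of the two kinds.

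So the profile of $x\in X\setminus Z$ is determined by its interval, its relations to $Z$, and one of $h$ possibilities for each interval outside $X$. This bounds the number of profiles in terms of $b$, $h$, and $\Sigma$. ∎

*Proof of Theorem 2.4(2).* Fix colourings that witness variability at most $k$. Call $y>x$ a *change point* of $x$ in either of two cases:

- $y$ is the first point of its colour after $x$;
- $V[x,y]\ne V[x,y']$, where $y'>x$ is the previous point of the same colour.

Let $G_M$ join every point to its change points.

These graphs are skeletons. The point $x+1$ is a change point of $x$. If no edge joins $I<J$, then, for each $x\in I$, the value $V[x,y]$ on $J$ depends only on the colour of $y$. So there are at most $k$ distinct columns and $2^{k|\Sigma|}$ distinct rows. By Lemma 7.3, the graphs have unbounded tree-width.

It remains to select from them. Let the letter $C_c$ mark colour $c$, let $V_a$ say $V[x,y]=a$, and put $\mathrm{first}(\alpha)=\alpha\wedge\neg\Diamond_<\alpha$. The at most $k+1$ change points of $x$ of colour $c$ are defined by

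$$
F_{c,0}=\mathrm{first}(x<y\wedge C_c(y)),\qquad
F_{c,i+1}=\bigvee_{a\subseteq\Sigma}\mathrm{first}\big(C_c(y)\wedge\neg V_a\wedge\Diamond_<(F_{c,i}\wedge V_a)\big).
$$

With fresh letters $O_{c,i}$ and $I_{c,i}$, let

$$\eta=\bigvee_{c,\ i\le k}\big(O_{c,i}(x)\wedge F_{c,i}(x,y)\big)\vee\big(I_{c,i}(y)\wedge F_{c,i}(y,x)\big).$$

Each occurrence of one of these letters at a point contributes at most one directed edge, and every directed edge can be obtained in this way. Hence $\eta$ selects from the graphs, and Lemma 7.2 applies. ∎

**Example 7.4.** A call-return letter holds on the intervals of a non-crossing matching. Together with the successor edges, the matching forms an outerplanar skeleton. Thus HS with such a letter is in 2EXPTIME. The same holds for several such letters under the bounds on contexts or phases that give bounded tree-width in [MP11].

In contrast, one downward hereditary letter makes HS undecidable. If it holds exactly when $y-x<s$, the graph of change points joins $x$ to $x+1$ and $x+s$, and so contains large grids.

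Homogeneity constrains each letter separately. For assumptions of this kind that survive the deletion of points, we need no hypothesis on variability. Given a class $\mathcal P$ of structures over one letter, let $\mathcal P^n$ consist of the structures over $n$ letters whose one-letter reducts all belong to $\mathcal P$.

**Corollary 7.5.** *Let $\mathcal P$ be MSO-definable and closed under deleting points. If the initial segments of its members have boundedly many profiles, then $\mathrm{Sat}_{\mathsf{HS}}(\mathcal P^n)$ belongs to 2EXPTIME for every $n$. Otherwise, $\mathrm{Sat}_{\mathsf{HS}}(\mathcal P^2)$ is undecidable.*

*Proof.* In the first case, the decomposition into initial segments and singletons bounds the width of $\mathcal P^n$.

In the second case, take an initial segment $X$ with very many profiles. Successively choose $x_l,x'_l\in X$ and $y_l\notin X$ such that $x_l$ and $x'_l$ agree on $y_1,\dots,y_{l-1}$ and disagree on $y_l$. This is possible while there are more than $2^{l-1}$ profiles.

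By Ramsey's theorem, we may assume that the order and the letter $p$ on these points depend only on the order of their indices. The matrices $p(x_i,y_j)$ and $p(x'_i,y_j)$ agree for $j<i$ and disagree for $j=i$. So one of them, say the first, is not constant, and its rows are pairwise distinct.

Delete all other points and, if necessary, reverse the numbering. We obtain arbitrarily large members of $\mathcal P$ in which $x_1<x_2<\cdots$ precede a monotone sequence $(y_j)$. The value of $p(x_i,y_j)$ depends only on whether $i<j$, $i=j$, or $i>j$, and it is not constant. On strict intervals within either half, $p$ is constant.

Given $s$ and $t\gg s^2$, form a structure on $x_1,\dots,x_t,y_1,\dots,y_t$. Interpret the first letter as above. Interpret the second by copying the substructure on $x_{s+1},\dots,x_{s+t},y_1,\dots,y_t$ of a larger member. These structures belong to $\mathcal P^2$ and have bounded variability with one colour.

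For a fixed $\varepsilon\in\{-1,0,1\}$, and away from the ends, both $y_{i+\varepsilon}$ and $y_{i+s+\varepsilon}$ are change points of $x_i$. Contracting the edges $x_iy_{i+\varepsilon}$ gives a graph in which $i$ is adjacent to $i+1$ and $i+s$. This graph contains an $s\times s$ grid. The formula $\eta$ above selects from the graphs of change points, so Lemma 7.2 applies. We give the other members of $\mathcal P^2$ edgeless graphs. ∎

## 8. Undecidability of FO over classes of unbounded width

We now drop the variability assumption. We use three published results.

- **(F1)** A hereditary class of ordered graphs either FO-interprets the class of all graphs, or has bounded twin-width and bounded grid rank [TW4, Theorem 1]. Bounded grid rank means that, for some $k$, no adjacency matrix can be cut into $k$ row intervals and $k$ column intervals so that every zone has at least $k$ distinct rows or at least $k$ distinct columns.
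- **(F2)** FO transductions preserve bounded twin-width [TW1].
- **(F3)** A class of graphs of bounded twin-width that excludes some $K_{s,s}$ as a subgraph has bounded expansion [TW2]. Its members therefore have *star colourings* with boundedly many colours [NO12]. A star colouring is a proper colouring in which no path on four vertices uses only two colours.

For each $p\in\Sigma$, consider the ordered graphs with edge relation $p$ that arise from members of $\mathcal C$, together with their induced subgraphs. Suppose that one of these classes interprets all graphs. Then $\mathrm{Sat}_{\mathsf{FO}}(\mathcal C)$ is undecidable by Trakhtenbrot's theorem, since a unary predicate can choose the induced subgraph.

By (F1), we may thus assume that all these classes have bounded twin-width and bounded grid rank. Fix $p$ and $M$, and let $A$ be the adjacency matrix over $\mathbb F_2$. Write $\mathrm{rk}(I,J)$ for the rank of its submatrix $I\times J$. There is a constant $k\ge1$, independent of $p$ and $M$, such that:

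> **(∗∗)** There are no intervals $I_1<\dots<I_k$ and $J_1<\dots<J_k$ with $\mathrm{rk}(I_i,J_j)\ge k$ for all $i,j$.

### 8.1. Pivots

Let $I$ and $J$ be intervals, let $x$ be an end of $I$, and let $y$ be an end of $J$. Put

$$\delta=\mathrm{rk}(I,J)-\mathrm{rk}(I-x,J)-\mathrm{rk}(I,J-y)+\mathrm{rk}(I-x,J-y).$$

Then $\delta\in\{0,1\}$. It equals $1$ exactly when row $x$ is a combination of the other rows of $I$ on the columns $J-y$, but not on $J$. The same statement holds with rows and columns exchanged. If $\delta=1$, we call the corner $(x,y)$ a *pivot* of $I\times J$. This is the notion underlying rank profile matrices [DPS17].

Let $r=2k^2+k$. A *window* is a product of two intervals whose rank lies in $[k,r]$. For each of the four corner positions $o$, let $H^o_p$ be the graph that joins $x<y$ whenever $(x,y)$ is a pivot at corner $o$ of some window. Ranks up to $r$ are FO-definable, and hence so are these graphs.

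**Lemma 8.1.** *If $I<J$ are intervals and $\mathrm{rk}(I,J)\ge r$, then some $H^o_p$ has an edge between $I$ and $J$.*

*Proof.* Suppose not. By shrinking $I$, assume that $\mathrm{rk}(I,J)=r$. For non-empty sub-intervals $I'\subseteq I$ and $J'\subseteq J$, put

$$\Delta(I',J')=r-\mathrm{rk}(I',J)-\mathrm{rk}(I,J')+\mathrm{rk}(I',J').$$

Grow $I'$ to $I$ and $J'$ to $J$, one point at a time. This writes $\Delta(I',J')$ as a telescoping sum of values $\delta$, at corners of rectangles between $I'\times J'$ and $I\times J$. Hence $\Delta\ge0$. If $\mathrm{rk}(I',J')\ge k$, all these rectangles are windows, and so $\Delta(I',J')=0$.

Choose an interval $J_0\subseteq J$ with $\mathrm{rk}(I,J_0)=k^2$. Cut $I$ into intervals $I_1<\dots<I_k$ with $\mathrm{rk}(I_i,J_0)\ge k$. To do so, give the first $k-1$ of them rank exactly $k$ and use subadditivity for the last. From $\Delta(I_i,J_0)=0$, we get $\mathrm{rk}(I_i,J)\ge r-k^2$.

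Symmetrically, cut $J$ into $J_1<\dots<J_k$ with $\mathrm{rk}(I,J_j)\ge r-k^2$. Now $\Delta(I_i,J_j)\ge0$ gives $\mathrm{rk}(I_i,J_j)\ge r-2k^2=k$, contrary to (∗∗). ∎

We next show that the pivot graphs are sparse. We treat the corner formed by the last row and the last column. The other corners follow by reversing the order of rows or columns.

**Lemma 8.2.** *Fix a column $y$ and a row $z$. There are at most $(r+1)^2$ rows $x$ such that $(x,y)$ is a pivot of a window $[a,x]\times[b,y]$ with $a\le z\le x$. The same holds with rows and columns exchanged.*

*Proof.* Suppose that there are more. By the Erdős–Szekeres theorem, we obtain $t=r+2$ such windows $[a_i,x_i]\times[b_i,y]$ with $x_1<\dots<x_t$ and $(b_i)$ monotone. Note that $a_i\le x_1$ for all $i$.

Suppose first that $b_1\ge\dots\ge b_t$. Row $x_i$ is not a combination of rows $x_1,\dots,x_{i-1}$ on $[b_i,y]$, and hence not on $[b_t,y]$. So the last window has rank at least $t>r$, a contradiction.

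Suppose now that $b_1\le\dots\le b_t$. The pivot condition gives two vectors for each $i$:

- a row vector $u_i$, supported in $[a_i,x_i]$, such that $u_iA$ vanishes on $[b_i,y)$ but not at $y$;
- a column vector $v_i$, supported in $[b_i,y]$, such that $v_i(y)=1$ and $Av_i$ vanishes on $[a_i,x_i)$.

For $i\ge2$, the support of $v_i$ lies in $[b_{i-1},y]$, so $u_{i-1}Av_i\ne0$. Thus $Av_i$ is non-zero at some row $z_i\in[a_{i-1},x_{i-1}]$. Since $Av_i$ vanishes on $[a_i,x_i)$, we have $z_i<a_i$. Therefore

$$a_1\le z_2<a_2\le z_3<\dots<a_t\le x_1 .$$

For $l<i$, this gives $z_i\in[a_l,x_l)$, so $Av_l$ vanishes at $z_i$. The vectors $Av_2,\dots,Av_t$ are thus triangular, with non-zero diagonal, on the rows $z_2,\dots,z_t$. These rows and the supports of all $v_i$ lie in the first window. Its rank is at least $t-1>r$, again a contradiction. ∎

**Lemma 8.3.** *There is a constant $s$ such that no graph $H^o_p$ contains $K_{2s,2s}$ as a subgraph.*

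*Proof.* Such a subgraph gives points $x_1<\dots<x_s<y_1<\dots<y_s$ such that every $(x_i,y_j)$ is a pivot of a window $W_{ij}$.

A *row conflict* is a triple $(i,i',j)$ such that $i<i'$ and $W_{i'j}$ contains row $x_i$. Column conflicts are defined symmetrically. By Lemma 8.2, each $j$ has at most $s(r+1)^2$ row conflicts, and each $i$ has at most as many column conflicts.

Choose $k$ of the points $x_i$ and $k$ of the points $y_j$ uniformly at random. The expected number of conflicts among them is at most $2k^3(r+1)^2/(s-1)$. This is less than $1$ for large $s$, so some choice has no conflict.

Renumber the chosen points from $1$ to $k$, and put $x_0=y_0=-1$. Then $W_{ij}\subseteq(x_{i-1},x_i]\times(y_{j-1},y_j]$ for all $i,j$. Every window has rank at least $k$, contrary to (∗∗). ∎

### 8.2. Pivots form a skeleton

*Proof of Theorem 2.4(3).* Let $G_M$ be the union of the successor path and the $4|\Sigma|$ graphs $H^o_p$. If no edge joins $I<J$, then, by Lemma 8.1, each letter has rank less than $r$ on $I\times J$. So the graphs $G_M$ are skeletons, with $h=2^{r|\Sigma|}$. By Lemma 7.3, they have unbounded tree-width.

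By (F2), Lemma 8.3, and (F3), the graphs $H^o_p$ have star colourings with boundedly many colours. So does the successor path. We use the standard way of defining subgraphs from such colourings (see [BNOS22]).

Let $H$ be one of these graphs and let $f$ be an $H$-injection. Label each point $x$ with its colour and, when they exist, with the colours of $f(x)$ and $f^{-1}(x)$. Consider the formula saying that $xy$ is an edge of $H$, that $f(x)$ has the colour of $y$, and that $f^{-1}(y)$ has the colour of $x$.

It holds whenever $y=f(x)$. If it held with $y\ne f(x)$, then $f(x),x,y,f^{-1}(y)$ would be a path on four distinct vertices with two colours. Hence it defines $f$.

Every $G_M$-injection is a union of boundedly many such injections, one for each constituent graph. So an FO formula selects from the graphs $G_M$, and Lemma 7.2 applies. ∎

**Corollary 8.4.** *Every class of finite ordered binary structures of unbounded clique-width FO-transduces a class that contains a subdivision of every wall.*

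*Proof.* This is immediate in the first alternative of (F1). Otherwise, the graphs $G_M$ have unbounded tree-width, so they contain subdivisions of all walls as subgraphs [RS86]. Such a subgraph has maximum degree three, and is thus a union of four matchings. Each matching, once oriented, is a $G_M$-injection. Four copies of the selecting formula define the edges, and a unary predicate defines the vertices. ∎

## 9. Conclusions

We have located the decidability border for restrictions of the class of finite models. Among MSO-definable classes of bounded variability, HS is decidable exactly when clique-width is bounded, and it is then in 2EXPTIME. Among all MSO-definable classes, the same condition characterizes decidability of FO with unary predicates. On the former classes, therefore, no restriction of the models makes HS decidable without making MSO decidable too.

Three questions remain open. We do not know whether Theorem 2.4(2) holds without bounded variability, for HS or for Venema's CDT: our definition of pivots uses more variables than either logic provides. The decidable cases lie between EXPSPACE and 2EXPTIME, and we have not determined their exact complexity class by class. Finally, it would be interesting to extend the dichotomy to infinite linear orders.
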